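\documentclass[reqno,a4paper,11pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\Z{\mathbb{Z}}
\newcommand\E{\mathbb{E}}
\renewcommand\P{\mathbb{P}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\cl{\mathcal{C}}
\newcommand\B{\mathcal{B}}
\newcommand\bp{\mathbf{p}}
\newcommand\pdet{p_{\mathrm{det}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Hiding a path in percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that two independent copies of a random infinite path in
$\Z^d$, $d\ge3$, share $n$ or more edges with probability
$O(\theta^n)$. For every $p>\theta$ such a path can be added to bond
percolation with parameter $p$ without being noticed, and in
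particular percolation occurs. How small can $\theta$ be? Benjamini,
Pemantle and Peres asked whether it can be taken arbitrarily close to
the critical probability $p_c$, as it can on trees.

We show that the answer is negative in every dimension, and that the
optimal $\theta$ exceeds $p_c$ by an amount of order exactly $d^{-3}$.
More strongly, in an interval of supercritical parameters there is a
single test which detects every added path almost surely. In this
interval the quenched connective constant of percolation is strictly
smaller than the annealed one. Among transitive graphs with $p_c<1$,
the question has a positive answer only for trees.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $G$ be an infinite, connected, locally finite graph
with a root $o$. By a \emph{path} we mean a self-avoiding path starting
at $o$, regarded as a set of edges. A standard way to prove that bond
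percolation on $G$ has an infinite cluster is to find a random infinite
path whose independent copies rarely meet. The following notion is due
to Benjamini, Pemantle and Peres \cite{BPP}.

\begin{definition}
A probability measure $\mu$ on infinite paths has \emph{exponential
intersection tails with parameter $\theta$}, or EIT$(\theta)$, if there
is a constant $C$ such that two independent samples $\gamma,\gamma'$
from $\mu$ satisfy
\[
  \P(|\gamma\cap\gamma'|\ge n)\le C\theta^n\quad\text{for all }n.
\]
We write $\theta_*(G)$ for the infimum of those $0<\theta\le1$ for
which such a measure exists.
\end{definition}

The second moment method gives $p_c(G)\le\theta_*(G)$, and by a theorem
of Lyons \cite{lyons} equality holds on every tree. It is shown in
\cite{BPP} that $\theta_*(\Z^d)<1$ for $d\ge3$, and that transient open
clusters exist whenever $p>\theta_*$. The same paper
\cite[Section 5]{BPP} asks whether $\Z^d$, $d\ge3$, carries a measure
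with EIT$(\theta)$ for every $\theta>p_c$. A positive answer would
extend Lyons' description of $p_c$ to the lattice. It would also give
a new proof of the Grimmett--Kesten--Zhang theorem \cite{GKZ} on the
transience of the supercritical cluster.

\subsection{} Our first result answers the question in the negative,
and determines the order of the discrepancy.

\begin{theorem}\label{thm:eit}
There are absolute constants $0<c<C<\infty$ such that for every
$d\ge3$,
\[
  p_c(\Z^d)+\frac{c}{d^3}\;\le\;\theta_*(\Z^d)\;\le\;
  p_c(\Z^d)+\frac{C}{d^3}.
\]
\end{theorem}

The lower bound is proved in Section~\ref{sec:lower} and the upper
bound in Section~\ref{sec:upper}. Since
$p_c=\frac1{2d}+\frac1{4d^2}+\frac7{16d^3}+O(d^{-4})$ by \cite{HS},
intersection tails capture the first two terms of this expansion and
miss the third.

\subsection{} We approach the problem through the idea of \emph{signal
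randomization}, as developed by Lev, Peled and Peres \cite{LPP} for
Gaussian noise. Here the noise is the set $\omega$ of open edges in
percolation with parameter $p$, the signal is an infinite path
$\gamma$, and the receiver observes $\omega\cup\gamma$.

\begin{definition}
We say that \emph{$G$ admits detection at $p$} if there is a Borel
function $T$ from sets of edges to $\{0,1\}$ such that $T(\omega)=0$
almost surely and, for every infinite path $\gamma$,
$T(\omega\cup\gamma)=1$ almost surely. We write $\pdet(G)$ for the
supremum of such $p$.
\end{definition}

Below $p_c$ the receiver simply looks for an infinite cluster. Above
$\theta_*$ a suitably randomized signal defeats every test. Thus (see
Proposition~\ref{prop:chain})
\begin{equation}\label{eq:chain}
  p_c(G)\le\pdet(G)\le\theta_*(G).
\end{equation}
One might suspect that the gap in Theorem~\ref{thm:eit} is a defect of
second moments, which a truncation would remove. The next result shows
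that it is not.

\begin{theorem}\label{thm:detect}
For every $d\ge3$ there is $p_1>p_c(\Z^d)$ such that $\Z^d$ admits
detection at every $0<p\le p_1$.
\end{theorem}

So there are parameters at which the noise already contains infinite
open paths, and yet no further path can be hidden in it.

\subsection{} The estimate behind Theorem~\ref{thm:detect} is uniform
in the law of the signal. For the uniform law it becomes a statement
about self-avoiding walks on the infinite cluster. Let $Z_n$ be the
number of open paths of length $n$.

\begin{theorem}\label{thm:saw}
For every $d\ge3$ there is $p_1>p_c(\Z^d)$ such that for $0<p\le p_1$,
\[
  \limsup_{n\to\infty}Z_n^{1/n}<\lim_{n\to\infty}(\E Z_n)^{1/n}
  \quad\text{almost surely}.
\]
\end{theorem}

Lacoin established the existence of such a supercritical phase for
$d=2$ \cite{lacoin-planar} and for all sufficiently large $d$
\cite{lacoin-high}. Theorem~\ref{thm:saw} covers the remaining
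dimensions.

\subsection{} The feature of the lattice responsible for these results
is that it has cycles. This leads to a complete classification of
vertex-transitive graphs, and in particular of Cayley graphs.

\begin{theorem}\label{thm:transitive}
Let $G$ be vertex-transitive with $p_c(G)<1$.
\begin{enumerate}
\item[(i)] If $G$ is a tree then $p_c(G)=\pdet(G)=\theta_*(G)$.
\item[(ii)] If $G$ is not a tree then $p_c(G)<\pdet(G)\le\theta_*(G)$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:detect}--\ref{thm:transitive} are proved in
Section~\ref{sec:detect}.

\subsection{} All our lower bounds rest on one observation. To prove
percolation it is enough to hide the signal from a receiver who sees
only which vertices are connected. Such a receiver cannot see the state
of an edge that is bypassed by an open detour, and so has strictly less
information. We show that this loss of information is worth a definite
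increase of $p$, whatever the law of the signal.
Section~\ref{sec:random} sets up the likelihood ratios used for this,
and Section~\ref{sec:open} lists some open problems.

\section{Definitions and related works}

\subsection{} In percolation with parameter $p$ each edge is open with
probability $p$, independently of the others. We write $\P_p$ and
$\E_p$ for its law and expectation, $\omega_e$ for the indicator that
$e$ is open, and $\omega_S=\prod_{e\in S}\omega_e$. The set of vertices
joined to $o$ by open edges is denoted by $\cl$, and
$p_c=\inf\{p:\P_p(|\cl|=\infty)>0\}$. On $\Z^d$ the root is the origin
and $|x|$ is the $\ell^1$ norm. We use two classical facts. First,
\begin{equation}\label{eq:pc}
  \frac1{2d-1}\le p_c(\Z^d)\le\min\Big(\frac12,\frac Cd\Big)
\end{equation}
with an absolute constant $C$, see \cite{grimmett,CD}. Second, for
$p<p_c(\Z^d)$ there is $c=c(p,d)>0$ such that
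\cite[Theorem 6.75]{grimmett}
\begin{equation}\label{eq:decay}
  \P_p(|\cl|>n)\le e^{-cn}\quad\text{for all }n.
\end{equation}

Requiring paths to be self-avoiding does not affect $\theta_*$. Indeed,
a walk from $o$ with infinite range contains an infinite self-avoiding
path. Passing to the lexicographically first one can only reduce
intersections.

\subsection{} Counting the intersections of two random paths goes back
to an argument of Kesten presented by Cox and Durrett \cite{CD}, where
oriented paths give $\theta_*(\Z^d)\le(1+o(1))/d$. Kesten \cite{kesten}
later used partially oriented paths to prove $p_c\sim1/(2d)$, and the
construction in Section~\ref{sec:upper} is in the same spirit. Paths
with exponential intersection tails have since been used for
percolation in thin subgraphs of $\Z^3$ \cite{HM}, for the detection
of trails \cite{ACCHZ,BP}, and for synchronization and symmetry
breaking \cite{AMMSS,GS}. We are not aware of an earlier lower bound on
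$\theta_*(\Z^d)$, $d\ge3$, better than $p_c$.

Section~\ref{sec:random} adapts to percolation the two criteria of
\cite[Section 3]{LPP}: a bounded second moment for one random signal
excludes detection, and by a minimax argument it suffices to detect
each random signal separately. In \cite[Section 7]{LPP} it is shown
that for Gaussian noise on the binary tree, no choice of the random
signal makes the second moment criterion sharp.

The work closest to Section~\ref{sec:detect} is that of Lacoin
\cite{lacoin-oriented,lacoin-high}, who studied a uniformly chosen
planted path and its short detours, in spread-out oriented percolation
and in high dimension. His arguments are perturbative. We use
fractional moments, a standard tool for directed polymers, and exchange
the noise one cycle at a time, much as channels are exchanged in the
information-percolation method \cite{PW}. The comparison of partial
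derivatives in Section~\ref{sec:spread} follows an idea of Aizenman
and Grimmett \cite{AG}.

\section{Signal randomization in percolation}\label{sec:random}

\subsection{} Let $\nu$ be a finitely supported probability measure on
finite sets of edges. If $S$ is sampled from $\nu$ independently of
$\omega$, then the density of $\omega\cup S$ with respect to $\P_p$ is
\begin{equation}\label{eq:W}
  W^\nu(\omega)=\sum_S\nu(S)\,p^{-|S|}\omega_S .
\end{equation}
It satisfies $\E_pW^\nu=1$ and $\E_p(W^\nu)^2=\E\,p^{-|S\cap S'|}$,
where $S,S'$ are independent samples from $\nu$.

\begin{proposition}\label{prop:chain}
The inequalities \eqref{eq:chain} hold.
\end{proposition}

\begin{proof}
For $p<p_c$ take $T=\one\{|\cl|=\infty\}$. For $p>\theta_*$ there is a
measure $\mu$ with $\E\,p^{-|\gamma\cap\gamma'|}<\infty$. Let
$F_1\subset F_2\subset\cdots$ be finite sets exhausting the edges, and
let $\gamma$ have law $\mu$. The density of $\omega\cup\gamma$
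restricted to $F_k$ is \eqref{eq:W}, with $\nu$ the law of
$\gamma\cap F_k$. These densities form a martingale bounded in $L^2$,
so the law of $\omega\cup\gamma$ is absolutely continuous with respect
to $\P_p$. By Fubini's theorem, a detection function would make the two
laws singular.
\end{proof}

\subsection{} In the other direction, define
\[
  \alpha_n(p)=\sup_\nu\,\E_p\sqrt{W^\nu},
\]
where the supremum is over probability measures on paths of length $n$.

\begin{lemma}\label{lem:minimax}
If $\alpha_n(p)\to0$ then $G$ admits detection at $p$.
\end{lemma}

\begin{proof}
Consider the compact convex set of increasing $[0,1]$-valued functions
$T$ of the edges within distance $n$ of $o$, and the risk
\[
  \E_p\,T(\omega)+\sum_S\nu(S)\,\E_p\big[1-T(\omega\cup S)\big],
\]
which is affine in each of $T$ and $\nu$. For a given $\nu$, the
increasing function $\one\{W^\nu\ge1\}$ has risk
$\E_p\min(W^\nu,1)\le\alpha_n(p)$. By von Neumann's minimax theorem
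there is a single $T_n$ with risk at most $\alpha_n(p)$ for all $\nu$.
As $T_n$ is increasing, every infinite path $\gamma$ satisfies
\[
  \E_p\,T_n(\omega)+\E_p\big[1-T_n(\omega\cup\gamma)\big]\le\alpha_n(p).
\]
Choose $n_k$ with $\sum_k\alpha_{n_k}(p)<\infty$. Then, almost surely,
$T_{n_k}(\omega)\to0$ and $T_{n_k}(\omega\cup\gamma)\to1$. The
indicator of $\{T_{n_k}\to1\}$ is a detection function.
\end{proof}

\section{Hidden edges and the lower bound}\label{sec:lower}

\subsection{} In this section $G=\Z^d$ and $1/(2d)\le p<p_c$. Mark each
edge with probability $1/2$, independently of each other and of
$\omega$. Call an edge \emph{hidden} if it is marked and lies on a unit
square whose other three edges are unmarked and open. The set $H$ of
hidden edges is determined by the marks and by the states of the
unmarked edges, and it is increasing in these states. Put
\[
  y_e=\begin{cases}1,&e\in H,\\ \omega_e/p,&e\notin H,\end{cases}
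  \qquad y_S=\prod_{e\in S}y_e .
\]
We shall use $y_S$ in place of $p^{-|S|}\omega_S$ in \eqref{eq:W}. The
next two lemmas show that this preserves the mean and reduces the
second moment.

\begin{lemma}\label{lem:moments}
For finite sets of edges $S,S'$ and $A=S\cap S'$ we have
\[
  \E\,y_S=1,\qquad \E\,y_Sy_{S'}\le p^{-|A|}\,\E\,p^{|A\cap H|}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the set of marked edges. Given $\mathcal M$ and the
states of the unmarked edges, the variables $y_e$, $e\in\mathcal M$,
are independent and have mean one. Their second moment is $1$ for
$e\in H$ and $1/p$ otherwise. Averaging over them first, and then over
the unmarked edges, gives $\E[y_S\mid\mathcal M]=1$ and
\[
  \E[y_Sy_{S'}\mid\mathcal M]=p^{-|A|}\,
  \E\big[p^{|A\cap H|}\;\big|\;\mathcal M,\
  (S\cup S')\setminus\mathcal M\text{ is open}\big].
\]
Opening edges can only enlarge $H$. Hence removing the second condition
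can only increase the right-hand side.
\end{proof}

\begin{lemma}\label{lem:hidden}
There is an absolute constant $c>0$ such that every finite set of edges
$A$ satisfies $\E\,p^{|A\cap H|}\le\exp(-c|A|/d^2)$.
\end{lemma}

The proof uses the following form of Suen's inequality.

\begin{lemma}[{Janson \cite[Theorem 3]{janson}}]\label{lem:suen}
Let $(B_i)$ be finitely many events, each determined by a subset of a
family of independent random variables. Write $i\sim j$ if $i\ne j$ and
the corresponding subsets intersect. Set
\[
  \Lambda=\sum_i\P(B_i),\quad
  \Delta=\sum_{\{i,j\}:\,i\sim j}\P(B_i\cap B_j),\quad
  \delta=\max_i\sum_{j\sim i}\P(B_j).
\]
Then the probability that none of the $B_i$ occurs is at most
\[
  \exp\Big(-\min\Big\{\frac{\Lambda^2}{8\Delta},\,
  \frac{\Lambda}{6\delta},\,\frac\Lambda2\Big\}\Big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:hidden}]
For $e\in A$ and a unit square $Q$ containing $e$, let $B_{e,Q}$ be the
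event that $e$ is marked and closed, while the other edges of $Q$ are
unmarked and open. Given $H$, the hidden edges are open independently
with probability $p$. So $\E\,p^{|A\cap H|}$ is the probability that
all edges of $A\cap H$ are open, that is, that no $B_{e,Q}$ occurs.

Each edge lies on $2d-2$ unit squares, so by \eqref{eq:pc},
\[
  \Lambda=(2d-2)|A|\,\frac{(1-p)p^3}{16}\ge\frac{c|A|}{d^2}.
\]
Each pair $(e,Q)$ has at most $32d$ neighbors $(e',Q')$. If $Q'=Q$ the
two events are disjoint. Otherwise $Q$ and $Q'$ share exactly one edge,
so $B_{e',Q'}$ requires at least two edges outside $Q$ to be open.
Therefore $\Delta\le16dp^2\Lambda$ and $\delta\le32dp^3$. By
\eqref{eq:pc}, both $dp^2$ and $dp^3$ are bounded by an absolute
constant, and Lemma~\ref{lem:suen} gives the result.
\end{proof}

\subsection{Proof of the lower bound in Theorem~\ref{thm:eit}}
Let $\mu$ have EIT$(\theta)$, and let $\gamma_n$ consist of the first
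$n$ edges of $\gamma$. Define
\[
  Y_n=\int y_{\gamma_n}\,d\mu(\gamma).
\]
If $Y_n>0$ then some path of length $n$ consists of open and hidden
edges. The endpoints of a hidden edge are joined by open edges, so in
this case $|\cl|>n$. Put $\bar p=p\exp(c/d^2)$, with $c$ from
Lemma~\ref{lem:hidden}. By the Cauchy--Schwarz inequality and
Lemmas~\ref{lem:moments} and \ref{lem:hidden},
\[
  \P_p(|\cl|>n)\ge\frac{(\E Y_n)^2}{\E Y_n^2}
  \ge\frac1{\E\,\bar p^{\,-|\gamma_n\cap\gamma_n'|}} .
\]
If $\bar p>\theta$, the right-hand side is bounded below uniformly in
$n$, which contradicts $p<p_c$. Thus $\theta\ge\bar p$. Letting
$p\uparrow p_c$ and using \eqref{eq:pc} we obtain
\[
  \theta_*\ge p_c\,e^{c/d^2}\ge p_c+\frac{c}{2d^3}.
\]
This is the required bound.\qed

\section{Sparse paths and the upper bound}\label{sec:upper}

\subsection{} Since $\theta_*\le1$, we may assume throughout this
section that $d$ is large. Put $N=2d-1$. The letter $C$ denotes
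absolute constants, which may change from line to line. By
\eqref{eq:pc} and Markov's inequality, the upper bound in
Theorem~\ref{thm:eit} follows from the next statement.

\begin{proposition}\label{prop:upper}
There are $\theta\le(1+Cd^{-2})/N$ and a measure on infinite paths in
$\Z^d$ such that $\E\,\theta^{-|\gamma\cap\gamma'|}<\infty$.
\end{proposition}

Our path is a concatenation of independent blocks of length about
$d^2\log d$, lying in disjoint slabs. At this length, a restriction
that costs a fixed power of $d$ per block costs only a factor
$1+O(d^{-2})$ per step.

We need two counting estimates. Let $b_k(y)$ be the number of
non-backtracking walks of length $k$ from $0$ to $y$ in $\Z^D$. The
steps of such a walk consist of $|y|$ steps dictated by $y$ and
$(k-|y|)/2$ pairs of opposite steps. Hence $b_k(y)=0$ unless $k-|y|$ is
even and non-negative, and
\begin{equation}\label{eq:short}
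  b_k(y)\le k!\,D^{(k-|y|)/2}.
\end{equation}
Choosing the first $k-\ell$ steps freely and applying \eqref{eq:short}
to the last $\ell$ gives
\begin{equation}\label{eq:long}
  b_k(y)\le2\,\ell!\,D^{-\ell/2}(2D-1)^k\qquad(k\ge\ell).
\end{equation}

\subsection{Construction of the blocks}
Call a non-backtracking walk $(x_i)$ \emph{sparse} if
\[
  |x_i-x_j|\ge\min(|i-j|-2,\,5)\quad\text{for all }i,j.
\]
Such a walk is self-avoiding. We say that it has a \emph{U-turn} at $i$
if $|x_{i+3}-x_i|=1$. Call a set of integers \emph{thin} if it contains
at most $3\sqrt d$ of any $\lfloor d^{3/2}\rfloor$ consecutive
integers. Put $m_0=\lfloor d^2\log d\rfloor$ and $M=2d-3$.

\begin{lemma}\label{lem:sparse}
In $\Z^{d-1}$ there are at least $d^{-C}M^{m_0}$ sparse walks of length
$m_0$ from the origin whose set of U-turns is thin.
\end{lemma}

\begin{proof}
We use a recursive count of the kind popularized by Rosenfeld
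\cite{rosenfeld}. Let $s_j$ be the number of sparse walks of length
$j$. Let $f_k$ be the number of non-backtracking walks of length $k$
whose endpoint satisfies $|y|<\min(k-2,5)$. By parity, such an endpoint
has $|y|\le\min(k-4,4)$. There are at most $(2d)^i$ points of norm $i$,
so \eqref{eq:short} gives $f_kM^{-k}\le Cd^{-2}$ for $k<16$, while
\eqref{eq:long} gives
\begin{equation}\label{eq:fk}
  f_kM^{-k}\le C\,\ell!\,d^{4-\ell/2}\qquad(k\ge\ell).
\end{equation}
Taking $\ell=16$ we get $\sum_{k\le d}f_kM^{-k}\le C_0d^{-2}$ for an
absolute constant $C_0$.

Put $\rho=M(1-3C_0d^{-2})$. Then $(M/\rho)^k$ is at most $2$ for
$k\le d$, and at most $d^{6C_0}$ for $k\le m_0$. Using \eqref{eq:fk}
with a large fixed $\ell$ for the terms $k>d$, we obtain
\[
  \sum_{k\le m_0}f_k\rho^{-k}\le3C_0d^{-2}.
\]
We claim that $s_j\ge\rho s_{j-1}$ for $1\le j\le m_0$. A sparse walk
of length $j-1$ has at least $M$ non-backtracking extensions. An
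extension which is not sparse consists, for some $k$, of a sparse walk
of length $j-k$ followed by a walk counted by $f_k$. By induction,
\[
  s_j\ge Ms_{j-1}-\sum_kf_ks_{j-k}
  \ge s_{j-1}\Big(M-\rho\sum_{k\le m_0}f_k\rho^{-k}\Big)\ge\rho s_{j-1}.
\]
Hence $s_{m_0}\ge d^{-6C_0}M^{m_0}$.

In a uniform non-backtracking walk, each step completes a U-turn with
conditional probability at most $1/M$. The number $U$ of U-turns in
$\lfloor d^{3/2}\rfloor$ consecutive steps therefore satisfies
$\E e^U\le e^{2\sqrt d}$. So the set of U-turns fails to be thin with
probability at most $m_0e^{-\sqrt d}$, which is negligible compared
with $d^{-6C_0}$.
\end{proof}

We call the last coordinate of $\Z^d$ the \emph{height}, and the other
coordinates \emph{horizontal}. A sequence
$\sigma\in\{-1,0,1\}^{m_0}$ is \emph{admissible} if its support is thin
and all its partial sums lie in $[0,\sum_i\sigma_i]$. A \emph{block} is
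built from a walk as in Lemma~\ref{lem:sparse} and an admissible
$\sigma$. We follow the walk horizontally, and after its $i$th step we
change the height by $\sigma_i$. This gives the \emph{body} of the
block. We then append five upward steps, which form its \emph{stem}.

\begin{lemma}\label{lem:blocks}
There are an absolute integer $a\ge1$, a length $m$ with
$d^2\log d\le m\le2d^2\log d+5$, and a height $h$, such that the set
$\B$ of all blocks of length $m$ ending at height $h$ satisfies
$|\B|\ge d^{-a}N^m$.
\end{lemma}

\begin{proof}
Let the $\sigma_i$ be independent, equal to $1$ or $-1$ with
probability $1/(N+2)$ each, and to $0$ otherwise. If their sum is
non-negative then some cyclic shift has non-negative partial sums. So
all partial sums are non-negative with probability at least $1/(2m_0)$,
and the same holds for the sums $\sigma_i+\dots+\sigma_{m_0}$. Both
events are increasing, so by Harris' inequality they hold together with
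probability at least $1/(4m_0^2)$. As in the previous proof, the
support fails to be thin with probability at most $m_0e^{-\sqrt d}$.
Writing $|\sigma|$ for the size of the support, we conclude that
\[
  \sum_{\sigma\text{ admissible}}N^{-|\sigma|}
  \ge\frac{(1+2/N)^{m_0}}{8m_0^2}.
\]
A block has length $m_0+|\sigma|+5$, and $M/N=1-2/N$. By
Lemma~\ref{lem:sparse}, the sum of $N^{-\text{length}}$ over all blocks
is thus at least $d^{-C}(1-4/N^2)^{m_0}$, which is bounded below by a
fixed power of $d$. There are at most $(m_0+1)^2$ possible pairs
$(m,h)$, and we choose the one that contributes the most.
\end{proof}

Let $\gamma$ be the concatenation of infinitely many independent
uniform elements of $\B$. The bodies occupy ranges of heights at
distance at least five from each other, and each height between them
contains a single vertex of $\gamma$. In particular $\gamma$ is
self-avoiding. Call a vertex of $\gamma$ a \emph{contact} if it is
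joined to another vertex of $\gamma$ by an edge not in $\gamma$.

\begin{lemma}\label{lem:geometry}
Every realization of $\gamma$ has the following properties.
\begin{enumerate}
\item[(i)] Each vertex of $\gamma$ is within distance $4$ of at most
$C$ vertices of $\gamma$.
\item[(ii)] Any $\lfloor d^{3/2}\rfloor$ consecutive vertices of
$\gamma$ include at most $C\sqrt d$ contacts.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex of a sparse walk is within distance $4$ of at most $13$ of its
vertices, and a body has at most two vertices above each of them. A
vertex of $\gamma$ is within distance $4$ of at most two bodies, and it
lies above a vertex of the sparse walk of each. This gives (i).

An edge witnessing a contact must be horizontal, and must join two
vertices of the same body. Suppose they lie above $x_i$ and $x_j$. By
sparseness, $|i-j|$ is $3$ or $1$. In the first case there is a U-turn.
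In the second case $\sigma_i$ or $\sigma_j$ is non-zero, since
otherwise the edge would belong to $\gamma$. Now (ii) follows from
thinness.
\end{proof}

\subsection{Intersections in consecutive blocks}
Let $K\ge1$ be an absolute constant, to be chosen below, and put
\[
  \kappa=e^{(a+1)/d^2},\qquad t=\kappa/N,\qquad
  \lambda=e^{-K/d^2},\qquad\theta=t/\lambda .
\]
Then $\theta\le(1+Cd^{-2})/N$. Moreover $t\le1/d$,
$\kappa^m\ge d^{a+1}$ and $\kappa^{2m}\le d^{5(a+1)}$.

Under $\E_z$, for $z\in\Z^{d-1}$, let $\gamma'$ be an independent copy
of $\gamma$ started at $(z,0)$. Since all blocks have the same height,
the $j$th block of $\gamma'$ can share edges only with the $j$th block
of $\gamma$. Let $J_j$ be the number of edges they share, and set
\[
  V_j=\theta^{-J_j}\one\{J_j>0\},\qquad
  w_r=\sum_{z\in\Z^{d-1}}\E_z[V_1\cdots V_r],\qquad
  w=\sum_{r\ge1}w_r .
\]

\begin{lemma}\label{lem:w}
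If $K$ is sufficiently large then $w\le d^C$.
\end{lemma}

\begin{proof}
Fix $\gamma$, with vertices $v_0,v_1,\dots$. An \emph{excursion} from
$v_j$ is a non-backtracking walk of length between $1$ and $2m$ that
starts at $v_j$, uses no edge of $\gamma$, and ends at some $v_i$ with
$|i-j|\le2m$. There are at most $d^3$ possible endpoints. Give an
excursion of length $k$ the weight $t^k$, and let $R(j)$ be the total
weight of the excursions from $v_j$. We claim that
\begin{equation}\label{eq:R}
  R(j)\le Cd^{-2}+Cd^{-1}\one\{v_j\text{ is a contact}\}.
\end{equation}
Excursions of length one account for the second term, by
Lemma~\ref{lem:geometry}(i). Let $\ell=10a+26$. By \eqref{eq:long}, the
excursions of length at least $\ell$ have total weight at most
$d^6\kappa^{2m}\cdot2\,\ell!\,d^{-\ell/2}\le Cd^{-2}$.

For $2\le k<\ell$, the excursions of length $k$ to a given vertex at
distance $u$ from $v_j$ have total weight at most $Cd^{-(k+u)/2}$, by
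\eqref{eq:short}. If $u\ge5$ then $k\ge5$, so this is at most
$Cd^{-5}$. There are at most $C$ endpoints with $u\le4$, and for them
$k+u\ge4$, because $k+u$ is even and the case $k=2$, $u=0$ would be
backtracking. This proves \eqref{eq:R}.

We have $\sum_{k\ge1}\lambda^k\le d^2/K$. Splitting the integers into
intervals of length $\lfloor d^{3/2}\rfloor$ and using
Lemma~\ref{lem:geometry}(ii), we also see that the sum of
$\lambda^{|j-i|}$ over the contacts $v_j$ is at most
$C\sqrt d\,(1+\sqrt d/K)$. Consequently, for every $i$,
\begin{equation}\label{eq:contraction}
  \sum_{j\ne i}\lambda^{|j-i|}R(j)\le\frac CK+\frac C{\sqrt d}\le\frac12 .
\end{equation}
The constants here do not depend on $K$, and $K$ is chosen so that the
last inequality holds.

Now consider the first $r$ blocks of $\gamma'$, and suppose that
$J_1,\dots,J_r>0$. Let $\pi$ be their portion from the first edge
shared with $\gamma$ to the last. It starts in the first block of
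$\gamma$, and $|\pi|\ge(r-2)m$. It consists of runs, which follow
$\gamma$ in one of its two directions, separated by walks that use no
edge of $\gamma$. These walks are excursions, because successive shared
edges lie in the same block or in consecutive blocks.

Give $\pi$ the weight $t^{|\pi|}\theta^{-|\pi\cap\gamma|}$, so that a
run of length $k$ contributes $\lambda^k$. We sum over the starting
vertex, over $n$ pairs of a run and an excursion, and over the final
run. By \eqref{eq:contraction}, the total weight $\Sigma$ of all
possible $\pi$ satisfies
\[
  \Sigma\le(m+1)\sum_{n\ge0}2^{-n}\cdot2\sum_{k\ge1}\lambda^k\le Cmd^2 .
\]
A given $\pi$ arises from at most $mN^{rm-|\pi|}$ choices of $z$ and of
the $r$ blocks: we choose the position of $\pi$ in $\gamma'$, and then
extend it in both directions without backtracking. Each choice of
blocks has probability at most $d^{ar}N^{-rm}$. Since
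$N^{-|\pi|}=t^{|\pi|}\kappa^{-|\pi|}\le t^{|\pi|}d^{-(a+1)(r-2)}$,
averaging over $\gamma$ gives
\[
  w_r\le m\,d^{ar}\,d^{-(a+1)(r-2)}\cdot Cmd^2=Cm^2d^{2a+4-r}.
\]
Summing over $r$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}
Let $X_k\in\Z^{d-1}$ be the horizontal displacement of $k$ independent
blocks. Put $g_k=\max_z\P(X_k=z)$ and $g=\sum_{k\ge1}g_k$. We first
show that $g$ tends to zero faster than any power of $d$.

By \eqref{eq:long} and Lemma~\ref{lem:blocks}, for every fixed $\ell$,
\begin{equation}\label{eq:g1}
  g_k\le g_1\le2\,\ell!\,d^{a-\ell/2}\qquad(k\ge1).
\end{equation}
The set $\B$ is invariant under permutations and reflections of the
horizontal coordinates, and $X_1\ne0$. So the number $n_i$ of blocks,
among $k$, whose displacement has a non-zero $i$th coordinate is
binomial with success probability at least $1/d$. Given the absolute
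values of all coordinates of all the displacements, their signs are
independent and uniform. By the Littlewood--Offord inequality of
Erd\H{o}s \cite{erdos}, a sum of $n$ non-zero numbers with random signs
takes any given value with probability at most
$2^{-n}\binom n{\lfloor n/2\rfloor}\le(1+n)^{-1/2}$. H\"older's
inequality now gives
\begin{equation}\label{eq:g2}
  g_k\le\E\prod_{i=1}^3(1+n_i)^{-1/2}
  \le\Big(\E\frac2{(n_1+1)(n_1+2)}\Big)^{3/4}\le2\Big(\frac dk\Big)^{3/2}.
\end{equation}
Multiply \eqref{eq:g1} to the power $1/6$ by \eqref{eq:g2} to the power
$5/6$, and sum over $k$. As $\ell$ is arbitrary, the claim on $g$
follows. By Lemma~\ref{lem:w} we therefore have $gw\le1/2$ for large
$d$.

Finally,
\[
  \E\,\theta^{-|\gamma\cap\gamma'|}\le\E_0\prod_{j\ge1}(1+V_j)
  =\sum_I\E_0\prod_{j\in I}V_j,
\]
where $I$ runs over finite sets of positive integers. Split a non-empty
$I$ into maximal intervals of lengths $r_1,\dots,r_n$, preceded by gaps
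of lengths $k_1\ge0$ and $k_2,\dots,k_n\ge1$. Given all the blocks
before a gap of length $k$, the horizontal offset between the two paths
at the end of the gap takes each value with probability at most $g_k$,
where $g_0=1$. So the term of $I$ is at most $\prod_ig_{k_i}w_{r_i}$,
and
\[
  \E\,\theta^{-|\gamma\cap\gamma'|}\le1+(1+g)\sum_{n\ge1}w^ng^{n-1}<\infty .
\]
This proves the proposition, and completes the proof of
Theorem~\ref{thm:eit}.\qed

\section{Detection above the critical point}\label{sec:detect}

\subsection{} We now allow each edge its own parameter. For
$\bp=(p_e)$ and $\nu$ as in \eqref{eq:W}, put
\[
  W=\sum_S\nu(S)\prod_{e\in S}\frac{\omega_e}{p_e},\qquad
  \Phi(\bp)=\E_{\bp}\sqrt W .
\]
A \emph{bridge} is an edge that lies on no cycle. We write $\Phi(r,p)$
and $\P_{r,p}$ when the bridges have parameter $r$ and all other edges
have parameter $p$. The remaining theorems follow from one comparison.

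\begin{proposition}\label{prop:compare}
Let $G$ have bounded degrees, and suppose that every edge which is not
a bridge lies on a cycle of length at most $L$. For every
$0<\delta<1/4$ there is $0<\eta<\delta$ with the following property. If
$r\in[\delta,1-\delta]$, $p\in[\delta,1-2\delta]$, $n\ge1$ and $\nu$ is
a probability measure on paths of length $n$, then
\[
  \Phi(r,p+\eta)\le\P_{r,p}(|\cl|>n)^{1/2}.
\]
\end{proposition}

With $\eta=0$ this is just the Cauchy--Schwarz inequality. The point is
that $\eta$ depends on neither $n$ nor $\nu$. In the proof all
parameters lie in $[\delta,1-\delta]$, and constants may depend on
$\delta$, $L$ and the maximal degree.

\subsection{The effect of one edge}
For an edge $e$ write $W=B_e+A_e\omega_e/p_e$, where $A_e,B_e\ge0$ do
not involve $\omega_e$ or $p_e$. We interpret $0/0$ as $0$.

\begin{lemma}\label{lem:derivative}
The function $\Phi$ is non-decreasing in each $p_e\in(0,1)$. For
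parameters in $[\delta,1-\delta]$,
\begin{equation}\label{eq:derivative}
  c\,\E_{\bp}\frac{A_e^2}{(A_e+B_e)^{3/2}}
  \le\frac{\partial\Phi}{\partial p_e}
  \le C\,\E_{\bp}\frac{A_e^2}{(A_e+B_e)^{3/2}} .
\end{equation}
Moreover, changing a single parameter within $[\delta,1-\delta]$
changes $\partial\Phi/\partial p_e$ by at most a constant factor.
\end{lemma}

\begin{proof}
Let $u=\sqrt{B_e+A_e/p_e}$ and $v=\sqrt{B_e}$. The average of $\sqrt W$
over $\omega_e$ is $p_eu+(1-p_e)v$. Its derivative in $p_e$ equals
\[
  u-\frac{u^2-v^2}{2u}-v=\frac{(u-v)^2}{2u}
  =\frac{(A_e/p_e)^2}{2u(u+v)^2}.
\]
This is non-negative. Since $v\le u$ and
$A_e+B_e\le u^2\le(A_e+B_e)/\delta$, we obtain \eqref{eq:derivative}.
Changing one parameter multiplies $A_e$, $B_e$ and the measure
$\P_{\bp}$ by factors between $\delta$ and $1/\delta$. So the last
assertion follows from \eqref{eq:derivative}.
\end{proof}

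\subsection{Hiding the state of a cycle}
Let $Q$ be a cycle of length at most $L$, and let $U_Q$ be the event
that at most one edge of $Q$ is closed. On this event all the vertices
of $Q$ are connected. Let $\mathcal A_Q$ be the $\sigma$-field on
$\{0,1\}^Q$ whose atoms are $U_Q$ and the single configurations outside
$U_Q$.

\begin{lemma}\label{lem:cycle}
There is $0<\eps<\delta$, depending only on $\delta$ and $L$, such that
the following holds. Let $a_S\ge0$ for $S\subset Q$, and put
$F_p=\sum_Sa_Sp^{-|S|}\omega_S$. Then for every
$p\in[\delta,1-2\delta]$,
\[
  \E_{p+\eps}\sqrt{F_{p+\eps}}\le\E_p\sqrt{\E_p[F_p\mid\mathcal A_Q]} .
\]
\end{lemma}

\begin{proof}
By homogeneity we may assume that $\sum a_S=1$. Put $b=1-a_\emptyset$.
We compare both sides with $\E_p\sqrt{F_p}$.

Apply Lemma~\ref{lem:derivative} with $\nu(S)=a_S$. For every $e\in Q$
we have $A_e\le\delta^{-L}b$ and $B_e\ge1-b$. If $b\le1/2$, the
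integrand in \eqref{eq:derivative} is therefore at most $Cb^2$. If
$b>1/2$, it is at most $\sqrt{A_e}\le Cb^2$ as well. Hence
\[
  \E_{p+\eps}\sqrt{F_{p+\eps}}\le\E_p\sqrt{F_p}+C\eps b^2 .
\]

On the other hand, some $e\in Q$ satisfies $\sum_{S\ni e}a_S\ge b/L$.
Consider the configuration in which all of $Q$ is open, and the one in
which only $e$ is closed. Both belong to $U_Q$ and have probability at
least $\delta^L$, and the values of $F_p$ on them differ by at least
$b/L$. Thus $\E_p(F_p-\E_p[F_p\mid\mathcal A_Q])^2\ge cb^2$. The
variable $F_p$ takes values in $[0,\delta^{-L}]$, where $\sqrt x+c'x^2$
is concave for a small $c'>0$. Jensen's inequality gives
\[
  \E_p\sqrt{\E_p[F_p\mid\mathcal A_Q]}\ge\E_p\sqrt{F_p}+cc'b^2 .
\]
It remains to take $\eps\le cc'/C$.
\end{proof}

\begin{lemma}\label{lem:cycles}
Let $r,p,n,\nu$ be as in Proposition~\ref{prop:compare}. Let
$\mathcal Q$ be a finite family of edge-disjoint cycles of length at
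most $L$. Let $\bp$ equal $p+\eps$ on these cycles, $r$ on the bridges
and $p$ elsewhere. Then $\Phi(\bp)\le\P_{r,p}(|\cl|>n)^{1/2}$.
\end{lemma}

\begin{proof}
We treat the cycles $Q\in\mathcal Q$ one at a time. We lower the
parameter on $Q$ to $p$, and in the term of $W$ indexed by $S$ we
replace the factor
\[
  (p+\eps)^{-|S\cap Q|}\omega_{S\cap Q}\quad\text{by}\quad
  \E_p\big[p^{-|S\cap Q|}\omega_{S\cap Q}\mid\mathcal A_Q\big].
\]
At every stage the other factors are non-negative and depend only on
edges outside $Q$. Conditioning on those edges and applying
Lemma~\ref{lem:cycle}, we see that the expected square root does not
decrease.

At the end we have a variable $\overline W\ge0$ of mean one under
$\P_{r,p}$. Suppose that $\overline W>0$. Then there is a path of
length $n$ each of whose edges is open or lies on a cycle $Q$ for which
$U_Q$ occurs, and so $|\cl|>n$. Therefore
\[
  \Phi(\bp)\le\E_{r,p}\sqrt{\overline W}
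  \le\P_{r,p}(\overline W>0)^{1/2}\le\P_{r,p}(|\cl|>n)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:compare}}\label{sec:spread}
Edge-disjoint cycles need not cover all the relevant edges, so we
choose them at random. Let $E_0$ be the finite set of edges that are
not bridges and belong to some path of length $n$. Select each cycle of
length at most $L$ that meets $E_0$ with probability $1/2$,
independently. Let $\mathcal Q$ consist of the selected cycles that
share no edge with another selected cycle, and let $\mathcal D$ be the
set of their edges. For $0\le s\le1$ let $\bp^s$ equal $r$ on the
bridges, and let
\[
  p^s_e=p+(1-s)\eta+s\eps\one\{e\in\mathcal D\}
\]
on the other edges. With $\E$ denoting the average over the selection,
\begin{equation}\label{eq:interpolation}
  \frac d{ds}\,\E\,\Phi(\bp^s)=\sum_{e\in E_0}
  \E\Big[\big(\eps\one\{e\in\mathcal D\}-\eta\big)
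  \frac{\partial\Phi}{\partial p_e}(\bp^s)\Big].
\end{equation}

Fix $e\in E_0$ and a cycle $Q\ni e$ of length at most $L$. Condition on
the selection of all cycles that share no edge with $Q$. A bounded
number of coin tosses remain, and they affect a bounded number of
coordinates of $\bp^s$. By Lemma~\ref{lem:derivative}, they change
$\partial\Phi/\partial p_e$ by at most a constant factor. One of their
outcomes selects $Q$ alone, and then $e\in\mathcal D$. It follows that
\[
  \E\Big[\one\{e\in\mathcal D\}\frac{\partial\Phi}{\partial p_e}(\bp^s)\Big]
  \ge c_1\,\E\,\frac{\partial\Phi}{\partial p_e}(\bp^s)
\]
for a constant $0<c_1\le1$, uniformly in $0\le\eta\le\eps$. For
$\eta=c_1\eps$ the right-hand side of \eqref{eq:interpolation} is
non-negative. Hence $\Phi(r,p+\eta)\le\E\,\Phi(\bp^1)$, and
Lemma~\ref{lem:cycles} completes the proof.\qed

\subsection{The lattice. Proof of Theorems~\ref{thm:detect} and
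\ref{thm:saw}}
The graph $\Z^d$ has no bridges, and we may take $L=4$. Choose
$\delta<1/4$ with $2\delta\le p_c\le1-2\delta$, and let $\eta$ be given
by Proposition~\ref{prop:compare}. Put $q=p_c-\eta/2$ and
$p_1=p_c+\eta/2$. By the monotonicity of $\Phi$, the proposition and
\eqref{eq:decay}, there is $c>0$ such that
\[
  \alpha_n(p)\le\alpha_n(p_1)\le\P_q(|\cl|>n)^{1/2}\le e^{-cn}
  \qquad(0<p\le p_1).
\]
Theorem~\ref{thm:detect} now follows from Lemma~\ref{lem:minimax}.

If $\nu$ is uniform on the paths of length $n$ then
$W^\nu=Z_n/\E_pZ_n$. By Markov's inequality,
\[
  \P_p\big(Z_n\ge e^{-cn}\,\E_pZ_n\big)\le e^{cn/2}\alpha_n(p)\le e^{-cn/2}.
\]
The limit of $(\E_pZ_n)^{1/n}$ exists and is positive, being $p$ times
the connective constant of $\Z^d$. The Borel--Cantelli lemma yields
Theorem~\ref{thm:saw}.\qed

\subsection{Transitive graphs. Proof of Theorem~\ref{thm:transitive}}
On the $k$-regular tree, $k\ge3$, we have $p_c=1/(k-1)$, and the
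non-backtracking random walk has EIT$(1/(k-1))$. Together with
\eqref{eq:chain} this gives (i).

Suppose that $G$ is not a tree. Its edges fall into finitely many
orbits, so Proposition~\ref{prop:compare} applies. Since the degrees
are bounded, $p_c>0$. Choose $\delta$, $\eta$ and $q=p_c-\eta/2$ as
above. It suffices to find $r\in(p_c,p_c+\eta/2]$ such that
\begin{equation}\label{eq:subcritical}
  \P_{r,q}(|\cl|=\infty)=0 .
\end{equation}
Indeed, we then have
$\Phi(r,r)\le\Phi(r,q+\eta)\le\P_{r,q}(|\cl|>n)^{1/2}$ for every $\nu$.
So $\alpha_n(r)\to0$, and $G$ admits detection at $r$.

If $G$ has no bridges, \eqref{eq:subcritical} holds because $q<p_c$.
Otherwise every vertex meets the same number $b\ge1$ of bridges. Let
$K_v$ be the cluster of $v$ in the graph with all bridges deleted, and
put $\chi(p)=\E_p|K_v|$. This does not depend on $v$. If an open bridge
leads away from $o$ to $v$, then $b|K_v|-1$ further bridges leave
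$K_v$, and they lead to disjoint parts of $G$. Thus, under $\P_{r,p}$,
the open bridges in the cluster of $o$ form a Galton--Watson process
whose mean offspring, after the first generation, is
\[
  r\,(b\chi(p)-1).
\]
For $r=p<p_c$ the process dies out, so $p(b\chi(p)-1)\le1$. As $\chi$
is non-decreasing, letting $p\uparrow p_c$ shows that
$p_c(b\chi(q')-1)\le1$ for every $q'<p_c$.

Every vertex lies on a cycle, so $\chi$ is strictly increasing on the
interval where it is finite. Taking $q<q'<p_c$ we conclude that
$p_c(b\chi(q)-1)<1$. Hence $r(b\chi(q)-1)<1$ for $r$ slightly larger
than $p_c$. For such $r$ the process dies out under $\P_{r,q}$ and all
the sets $K_v$ are finite. This proves \eqref{eq:subcritical}.\qed

\section{Remarks and open questions}\label{sec:open}

{\bf The constant.} Does $d^3(\theta_*(\Z^d)-p_c(\Z^d))$ converge? A
formal count of pairs of paths that differ around unit squares suggests
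the limit $3/16$. We have not proved this.

{\bf The second inequality.} Is $\pdet(\Z^d)<\theta_*(\Z^d)$ for
$d\ge3$? This would be the counterpart of the gap found in
\cite[Section 7]{LPP}. Theorem~\ref{thm:eit} gives
$\pdet-p_c\le Cd^{-3}$, but the argument of Section~\ref{sec:detect}
does not give a lower bound of this order.

{\bf Explicit tests.} The test in Theorem~\ref{thm:detect} comes from
the minimax theorem. Can one describe a concrete statistic that detects
every path at some $p>p_c$?

{\bf Sites and orientations.} Lemma~\ref{lem:cycle} uses the fact that
each edge of a cycle is bypassed by the remaining ones. This has no
direct analogue for site percolation or for oriented percolation, and
we leave the corresponding versions of Theorem~\ref{thm:detect} open.

\end{document}
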